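\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The optimal cost of Runge-type approximation\\ for the unsteady Stokes system}
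\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\
Higaki and Sueur proved that a solution of the 3D unsteady Stokes system near a compact set, whose time-sections have connected complements, is a uniform limit of global solutions. We determine how large these global solutions have to be. In every dimension $d\ge2$, the error $\ep=e^{-\ell}$ is achieved by a global solution with velocity at most $\exp\{C\ell(\min\{|x|,\ell\}+\log(e+|x|))\}$, uniformly in time. If the set has an interior point, this is optimal up to the value of $C$, for all small errors and all large radii. The topological condition is necessary for such a bound: when it fails at a single time, the cost is at least $e^{c/\ep}$. We also obtain approximation up to the boundary of a Lipschitz cylinder at a single exponential cost.

\tableofcontents

\section{Introduction and statement of the main results}

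\subsection{Runge-type approximation for the Stokes system and its cost}

Runge \cite{Run} showed that a function holomorphic near a compact subset of $\C$ with connected complement is a uniform limit of polynomials on that set. Lax \cite{Lax} and Malgrange \cite{Mal} found the counterpart for elliptic equations, and Jones \cite{Jon} and Diaz \cite{Dia} the one for the heat equation. Enciso, Garc\'ia-Ferrero and Peralta-Salas \cite{EGP} treated general parabolic equations and obtained approximations which decay at infinity. Once approximation is possible, one asks for its \emph{cost}, that is, for the size of the approximating solution in terms of the error $\ep$. For elliptic equations, answers are given by theorems of Bernstein--Walsh type \cite{BL} and by R\"uland and Salo \cite{RS}. The cost is a power of $1/\ep$ if the solution extends past the set on which it is approximated, and an exponential of such a power otherwise. Quantitative results for scalar non-elliptic equations can be found in \cite{EP,DK}.

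We study this question, in dimension $d\ge2$, for the system
\begin{equation}\tag{S}\label{S}
\partial_t v-\Delta v+\nabla q=0,\qquad \nabla\cdot v=0 .
\end{equation}
A \emph{global solution} is a smooth solution in $\R^{d+1}_+=\R^d\times(0,\infty)$. For a compact set $K\subset\R^{d+1}_+$ we put $K(t)=\{x\mid (x,t)\in K\}$ and consider the condition
\begin{equation}\tag{H}\label{H}
\R^d\setminus K(t)\ \text{ is connected for every } t .
\end{equation}
The system differs from the heat equation through the \emph{parasitic solutions} $(\nabla h,-\partial_th)$ of Serrin \cite{Ser}, where $h$ is harmonic in $x$ and depends arbitrarily on $t$. The following is known for $d=3$.

\begin{itemize}
\item Higaki and Sueur \cite[Theorem A]{HS} proved that, under \eqref{H}, the velocity of a solution near $K$ is a uniform limit on $K$ of velocities $u$ of global solutions with $|u|\le Ce^{c|x|}$ and polynomially growing pressure. The constants are not controlled. They also showed that bounded global solutions do not suffice \cite[Theorem B]{HS}.

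\item Higaki \cite{Hig} gave the first quantitative result. It concerns the no-slip problem in a smooth bounded domain, with error measured in $L^2$. In \cite[Theorem 1.2]{Hig} the approximation is the sum of a heat flow and of a solution bounded by a multiple of
\begin{equation}\label{higaki}
\exp\big(\exp(C\ep^{-\nu})\big)\,\langle x\rangle^{\exp(C\ep^{-\nu})}\,e^{t}.
\end{equation}
It is also observed there that this splitting reduces the growth in \cite{HS} to a polynomial one. A related double exponential bound for approximation by remote forcing is in \cite{HS2}.

\item Cia\'s and Kalmes \cite{CK} treat \eqref{S} within a general theory of Runge pairs for systems. Their results are qualitative, and include approximation by polynomial solutions and approximation of smooth Whitney jets.
\end{itemize}

None of these results bounds the cost in the setting of \cite[Theorem A]{HS}, and we know of no earlier quantitative lower bound for \eqref{S}. We give upper and lower bounds which match. Throughout, $0<\ep\le1/e$ and
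\[
\ell=\log\frac1\ep,\qquad
\mcG_\ep(r)=\ell\,\big(\min\{r,\ell\}+\log(e+r)\big).
\]

\subsection{A positive result with optimal growth}

\begin{theorema}\label{thmA}
Let $K\subset\R^{d+1}_+$ be a compact set satisfying \eqref{H}, and let $\mcO\subset\R^{d+1}_+$ be an open neighborhood of $K$. There is $C=C(K,\mcO)$ with the following property. For every smooth solution $(v,q)$ of \eqref{S} in $\mcO$ with $|v|\le1$ and every $\ep\in(0,1/e]$, there is a global solution $(u,p)$ such that
\begin{equation}\label{mainA}
\|v-u\|_{C(K)}<\ep
\qquad\text{and}\qquad
|u(x,t)|\le\exp\big(C\mcG_\ep(|x|)\big)\quad\text{in }\R^{d+1}_+ .
\end{equation}
It has the form
\[
u=e^{t\Delta}u_0+\nabla h,\qquad p=-\partial_th .
\]
Here $u_0\in C_c^\infty(B_{C\ell})^d$ is divergence free, $h$ is a harmonic polynomial in $x$ of degree at most $C\ell$ with coefficients in $C_c^\infty((0,\infty))$, and
\begin{equation}\label{partsA}
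|e^{t\Delta}u_0(x)|\le\exp\big(C\ell\min\{1+|x|,\ell\}\big),
\qquad
|\nabla h(x,t)|\le(e+|x|)^{C\ell}.
\end{equation}
\end{theorema}

Section \ref{secA} contains the proof.

\begin{remark}
\begin{enumerate}[(i)]
\item On any fixed ball the cost is a power of $1/\ep$. Neither the pressure $q$ nor the time regularity of $v$ enters the estimates.

\item The map $v\mapsto(u,p)$ is linear, and it approximates all derivatives at once. Put $\|v\|_j=\max_{i\le j}\|\partial_t^iv\|_{L^\infty(\mcO)}$. The proof gives, for all $j$ and $\alpha$,
\begin{equation}\label{derA}
\|\partial_t^j\partial_x^\alpha(v-u)\|_{C(K)}\le C_{j,\alpha}\,\ep\,\|v\|_j,
\qquad
|p(x,t)|\le(e+|x|)^{C\ell}\|v\|_1 .
\end{equation}
\end{enumerate}
\end{remark}

\subsection{Two negative results}

The growth in \eqref{mainA} cannot be improved at any radius, whatever the form of the approximation.

\begin{theorema}\label{thmB}
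Let $K\subset B_R\times(0,T)$ be a compact set with nonempty interior. There are a smooth solution $(v,q)$ of \eqref{S} in $B_R\times(0,T)$ with bounded velocity and constants $c,\ep_0,r_0>0$ with the following property. If $\ep\le\ep_0$, $r\ge r_0$, and $(u,p)$ is a smooth solution in $B_r\times(0,T)$ with $\|v-u\|_{C(K)}\le\ep$, then
\[
\sup_{B_r\times(0,T)}|u|\ge\exp\big(c\,\mcG_\ep(r)\big).
\]
\end{theorema}

The hypothesis \eqref{H} cannot be weakened either.

\begin{theorema}\label{thmC}
Let $K\subset B_R\times(0,T)$ be a compact set which does not satisfy \eqref{H}. There are a smooth parasitic solution $(v,q)$ near $K$ and constants $c,\ep_0,r_0>0$ such that every smooth solution $(u,p)$ in $B_{r_0}\times(0,T)$ with $\|v-u\|_{C(K)}\le\ep\le\ep_0$ satisfies
\[
\sup_{B_{r_0}\times(0,T)}|u|\ge e^{c/\ep}.
\]
\end{theorema}

These theorems are proved in Sections \ref{secB} and \ref{secC}.

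\begin{remark}\label{remBC}
\begin{enumerate}[(i)]
\item The optimal growth has two regimes. It is exponential in $|x|$ up to the radius $\ell$, because of the vorticity. Beyond that radius it is polynomial of degree comparable to $\ell$, because of the pressure. In particular no polynomial rate independent of $\ep$ suffices, which strengthens \cite[Theorem B]{HS}.

\item If the approximation in Theorem \ref{thmB} has the form given in Theorem \ref{thmA}, the proof shows that $\deg h\ge c\ell$ and $\|u_0\|_{L^\infty}\ge e^{c\ell^2}$. Thus the bounds for both parts are sharp.

\item Theorems \ref{thmA} and \ref{thmC} give a dichotomy for arbitrary compact sets. On a large fixed cylinder, the cost is at most $\ep^{-C}$ if \eqref{H} holds, and at least $e^{c/\ep}$, possibly infinite, if it fails. When no bound on the cost is required, \eqref{H} is \emph{not} necessary; see Section \ref{discC}. We do not characterize the compact sets for that purely qualitative problem.
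\end{enumerate}
\end{remark}

\subsection{A result up to the boundary}

Theorem \ref{thmA} also leads to a result for solutions which do not extend to a neighborhood.

\begin{theorema}\label{thmD}
Let $D\subset\R^d$ be a bounded Lipschitz domain with $\R^d\setminus\overline D$ connected, and let $T>0$ and $1<\sfp<\infty$. There are $C,\nu>0$ with the following property. Let
\[
(v,q)\in C\big([0,T];W^{1,\sfp}(D)^d\times L^{\sfp}(D)\big)
\]
have norm at most $1$ and solve \eqref{S} in $D\times(0,T)$ in the sense of distributions. For every $\ep\in(0,1/e]$ there is a global solution $(u,p)$, smooth up to $t=0$, such that
\[
\sup_{0\le t\le T}\|v(t)-u(t)\|_{L^{\sfp}(D)}<\ep
\qquad\text{and}\qquad
|u(x,t)|\le(e+|x|)^{C\ep^{-\nu}}\quad\text{in }\R^{d+1}_+ .
\]
If $\sfp>d$, the same holds with $C(\overline D)$ in place of $L^\sfp(D)$ in the error.
\end{theorema}

\begin{remark}
With $\sfp=2$, this applies to the solutions considered in \cite[Theorem 1.2]{Hig}. It removes one exponential and the factor $e^t$ from \eqref{higaki}, and it needs no boundary condition. On finite time intervals it also gives the extension to $L^\sfp$ asked for in \cite{Hig}. The remaining exponential is necessary, as shown in Section \ref{discD}. We do not determine the best $\nu$.
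\end{remark}

The proof of Theorem \ref{thmA} follows the classical scheme also used in \cite{EGP,HS}: one represents the solution as a potential, moves the sources far away, and expands. The separation into a heat flow and a part of polynomial growth appears in \cite{Hig}. We replace the Hahn--Banach step of \cite{HS} by Lagrange extrapolation along paths, in the spirit of Bernstein--Walsh theory. The sharp bound for the heat flow comes from combining Appell's transformation \cite{App} with a plane wave expansion of the heat kernel. The proof of Theorem \ref{thmD} uses a localization in the manner of Vitushkin \cite{Vit}.

Section \ref{secP} collects the tools. Sections \ref{secA}--\ref{secD} prove the four theorems in order.

\section{Preliminaries}\label{secP}

\subsection{Notation}

\begin{itemize}
\item $B_r(x)$ is the open ball of center $x$ and radius $r$, and $B_r=B_r(0)$. The standard basis of $\R^d$ is $e_1,\dots,e_d$. For complex vectors, $\zeta\cdot\zeta'=\sum\zeta_i\zeta_i'$.

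\item $A\ge1$ is a sufficiently large constant depending only on $d$. The constants $C,c>0$ may change from line to line.

\item $E$ is the fundamental solution of $\Delta E=\delta_0$, so that $\nabla E(x)=x/(\sigma_d|x|^d)$ with $\sigma_d$ the area of the unit sphere. The symbol $*$ denotes convolution in $x$.

\item $\Phi(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $t>0$, and $\Phi=0$ for $t\le0$. Solutions of the heat equation are called \emph{caloric}.

\item $\PP f=f-\nabla E*(\nabla\cdot f)$ is the Helmholtz projection, and $\mcR=\PP\Delta=\Delta-\nabla\nabla\cdot{}$. The latter is a differential operator whose values are divergence free.
\end{itemize}

\subsection{Interior estimates}

We recall two standard estimates \cite[Chapter 2]{Eva}. A harmonic function $H$ in $B_\rho(x)$ satisfies
\begin{equation}\label{harm}
|\partial^\alpha H(x)|\le(A/\rho)^{|\alpha|}|\alpha|!\,\sup|H| .
\end{equation}
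A caloric function $w$ in $B_\rho(x)\times(t-\rho^2,t]$ satisfies $\rho|\nabla w(x,t)|+\rho^2|\partial_tw(x,t)|\le A\sup|w|$. Apply the second estimate $m$ times with $\rho=\min\{r/m,\sqrt{\tau/m}\}$. For $w$ caloric in $B_r(x)\times(t-\tau,t]$ and $|\alpha|=m$, this gives
\begin{equation}\label{cal}
\begin{split}
|\partial_x^\alpha w(x,t)|&\le A^m\big(m/r+\sqrt{m/\tau}\,\big)^m\sup|w|,\\
|\partial_t^m w(x,t)|&\le A^m\big(m^2/r^2+m/\tau\big)^m\sup|w| .
\end{split}
\end{equation}

The following splitting is well known. We need it with bounds involving only the velocity.

\begin{lemma}\label{split}
Let $U\subset\R^d$ be open with finitely many components, let $I$ be a bounded open interval, and let $(v,q)$ be a smooth solution of \eqref{S} in $U\times I$ with $v$ bounded. Then $v=w+\nabla H$, where $w$ is caloric and divergence free, $H$ is smooth and harmonic in $x$, and both depend linearly on $v$. Moreover,
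\begin{equation}\label{gradH}
|\nabla H(x,t)|\le A\big(1+|I|\dist(x,\partial U)^{-2}\big)\|v\|_{L^\infty}.
\end{equation}
On each compact subset of $U\times I$, the derivatives $\partial_t^j\partial_x^\alpha w$ and $\partial_t^j\partial_x^\alpha H$ are bounded by $C_{j,\alpha}\max_{i\le j}\|\partial_t^iv\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Fix a point in each component of $U$. After subtracting a function of time on each component, $q$ vanishes at these points. Fix $t_0\in I$ and put $H=-\int_{t_0}^tq\dd s$. Since $\Delta q=0$, the function $H$ is harmonic, and $w=v-\nabla H$ is caloric and divergence free. Let $\psi$ be a radial mollifier supported in a ball of radius $\frac12\dist(x,\partial U)$. By the mean value property and \eqref{S}, at the point $x$,
\[
\nabla H(t)=\psi*v(t)-\psi*v(t_0)-\int_{t_0}^t(\Delta\psi)*v(s)\dd s .
\]
This proves \eqref{gradH}. It also bounds $w$ locally, and then all derivatives of $w$ by \eqref{cal}. Finally, the harmonic function $\partial_t^jH$ vanishes at the chosen points and has gradient $\partial_t^jv-\partial_t^jw$. The remaining bounds follow from \eqref{harm}.
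\end{proof}

\begin{lemma}\label{analytic}
A smooth solution of \eqref{S} in $B_\rho(x)\times(t-\tau,t+\tau)$ has a velocity which is real analytic in space, and
\[
|\partial_x^\alpha v(x,t)|\le C(A/\rho)^{|\alpha|}|\alpha|!\,\|v\|_{L^\infty},
\]
where $C$ depends only on $d$ and $\tau/\rho^2$.
\end{lemma}

\begin{proof}
By scaling, $\rho=1$. By \eqref{gradH}, $w$ and $\nabla H$ are bounded by $C\|v\|_{L^\infty}$ on $B_{1/2}(x)\times(t-\tau,t+\tau)$. Apply \eqref{harm} and \eqref{cal}, note that $(2m+\sqrt{m/\tau})^m\le C_\tau(3e)^mm!$, and enlarge $A$. The same estimate at other points gives analyticity.
\end{proof}

We use such bounds through Taylor's formula. If $|\partial^\alpha F|\le Ma^{|\alpha|}|\alpha|!$ at a point, the Taylor term of degree $k$ at that point is bounded by $M(da|y|)^k$, for every increment $y\in\C^d$. Hence the series defines a holomorphic extension bounded by $2M$ for $|y|<1/(2da)$. Extensions centered at different real points agree on overlaps, since they agree at real points. If the bounds hold along a real segment, the remainder after degree $k-1$ is also at most $M(da|y|)^k$.

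In particular, fix $R>0$ and $0<t_0<T$, and let $r_0=R+2dAR$. For a smooth solution $(u,p)$ in $B_{r_0}\times(0,T)$, the Taylor polynomial $P_m$ of degree $m$ of $u(\cdot,t_0)$ at the origin is divergence free and satisfies
\begin{equation}\label{taylor}
\|u(\cdot,t_0)-P_m\|_{C(\overline{B_R})}\le C\,2^{-m}\sup_{B_{r_0}\times(0,T)}|u| .
\end{equation}

\subsection{Stokes potentials}

For a vector field $f$ and a function $g$, both smooth and compactly supported in $\R^{d+1}$, set
\[
V[f,g](t)=\int_{-\infty}^te^{(t-s)\Delta}\PP f(s)\dd s+\nabla E*g(t).
\]
Then $V=V[f,g]$ is smooth. With $Q=E*(\nabla\cdot f-(\partial_t-\Delta)g)$ it solves
\[
\partial_tV-\Delta V+\nabla Q=f,\qquad\nabla\cdot V=g .
\]
Thus $V$ solves \eqref{S} outside the supports of $f$ and $g$. The map $(f,g)\mapsto V$ commutes with translations and derivatives. If the supports lie in a fixed bounded set, the Fourier transform in $x$ gives
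\begin{equation}\label{Vbound}
\|V[f,g]\|_{L^\infty}\le C\max_{|\alpha|\le d+1}\|\partial_x^\alpha f\|_{L^\infty}+C\|g\|_{L^\infty}.
\end{equation}
If $w$ and $\pi$ are smooth and compactly supported, Duhamel's formula for $\PP w$ shows that
\begin{equation}\label{rep}
w=V\big[(\partial_t-\Delta)w+\nabla\pi,\ \nabla\cdot w\big].
\end{equation}

\subsection{An extrapolation lemma}

\begin{lemma}\label{extra}
Let $0<r<1$, $0<\eta\le\min\{r,(1-r)/2\}$ and $N\ge1$. There are real numbers $c_0,\dots,c_N$ with $\sum|c_k|\le(2e/\eta)^N$ such that every bounded holomorphic function $G$ in the unit disc satisfies
\[
\Big|G(r)-\sum_{k=0}^Nc_kG(k\eta/N)\Big|\le\frac{e^{-(1-r)N/2}}{1-r}\,\sup|G| .
\]
\end{lemma}

\begin{proof}
Let $c_k$ be the value at $r$ of the $k$-th Lagrange basis polynomial for the nodes $k\eta/N$. Then $|c_k|\le(N/\eta)^N/(k!(N-k)!)$, and the sum is at most $(2N/\eta)^N/N!\le(2e/\eta)^N$. With $\omega(\sigma)=\prod_k(\sigma-k\eta/N)$, Hermite's formula expresses the error as
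\[
\frac1{2\pi\ii}\int_{|\sigma|=s}\frac{\omega(r)}{\omega(\sigma)}\,\frac{G(\sigma)}{\sigma-r}\dd\sigma,\qquad r<s<1 .
\]
Letting $s\to1$, we bound it by $(1-r)^{-1}(r/(1-\eta))^{N+1}\sup|G|$. Finally, $r/(1-\eta)\le2r/(1+r)\le e^{-(1-r)/2}$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Shrinking $\mcO$, we assume that $\mcO\subset B_R\times(0,T)$ with $R\ge1$. Fix a point $y_*=Ye_d$ with
\begin{equation}\label{Y}
Y\ge2+(T+1)(2R+4),\qquad Y\ge4dA(R+1)+2R+8 .
\end{equation}
We prove \eqref{derA} together with the theorem. In this section $\partial$ stands for $\partial_t^j\partial_x^\alpha$. The constants implied by $\lesssim$ depend on $K,\mcO,j,\alpha$, while the constants $C$ depend only on $K$ and $\mcO$.

There are four steps. In Section \ref{step1} we write $v$ as a potential whose sources avoid $K$. In Section \ref{step2} we move the sources into $B_2(y_*)$ at a polynomial cost. The new potential is the sum of a parasitic and a caloric part, which are replaced by global solutions in Sections \ref{step3} and \ref{step4}.

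\subsection{Representation by a potential}\label{step1}

\begin{lemma}\label{local}
There are a compact set $S\subset\mcO\setminus K$, independent of $v$, and smooth $f,g$ supported in $S$ and linear in $v$, such that $v=V[f,g]$ near $K$ and $|\partial f|+|\partial g|\lesssim\|v\|_j$.
\end{lemma}

\begin{proof}
By compactness, the projection of $K$ on the time axis is covered by finitely many open intervals $I_i$ with the following property. There is a finite union $U_i$ of open balls such that $U_i\times I_i\subset\mcO$ and $K(t)\subset U_i$ for $t\in I_i$. Choose $\theta_i\in C_c^\infty(I_i)$ with $\sum\theta_i=1$ on an open set $J$ containing that projection. The set
\[
\mcO'=\{(x,t)\mid t\in J,\ \text{and } x\in U_i\text{ whenever }t\in\supp\theta_i\}
\]
is open, and $K\subset\mcO'\subset\mcO$.

Write $v=w_i+\nabla H_i$ in $U_i\times I_i$ by Lemma \ref{split}. In $\mcO'$ put
\[
w=\sum\theta_iw_i,\qquad H=\sum\theta_iH_i,\qquad\pi=\sum\theta_i'H_i .
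\]
Then $v=w+\nabla H$, $\Delta H=0$ and $\nabla\cdot w=0$. Since $\sum\theta_i'=0$ on $J$,
\[
(\partial_t-\Delta)w=\sum\theta_i'(v-\nabla H_i)=-\nabla\pi .
\]
Fix $\chi\in C_c^\infty(\mcO')$ equal to $1$ near $K$, and define
\[
f=(\partial_t\chi-\Delta\chi)w-2\nabla\chi\cdot\nabla w+\pi\nabla\chi,
\qquad
g=\nabla\chi\cdot w+2\nabla\chi\cdot\nabla H+H\Delta\chi .
\]
Thus $f=(\partial_t-\Delta)(\chi w)+\nabla(\chi\pi)$ and $g=\nabla\cdot(\chi w)+\Delta(\chi H)$. By \eqref{rep}, $V[f,g]=\chi w+\nabla(\chi H)$, which equals $v$ near $K$. Take $S=\supp\nabla_{x,t}\chi$. The bounds follow from Lemma \ref{split}.
\end{proof}

\subsection{Moving the sources far away}\label{step2}

This is the only step which uses \eqref{H}.

\begin{lemma}\label{push}
There are smooth $f^*,g^*$, linear in $v$ and compactly supported in $B_2(y_*)\times(0,T)$, such that
\[
\|\partial(v-V[f^*,g^*])\|_{C(K)}\lesssim\ep\|v\|_j,
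\qquad
|\partial f^*|+|\partial g^*|\lesssim\ep^{-C}\|v\|_j .
\]
\end{lemma}

\begin{proof}
Let $(y,s)\in S$. By \eqref{H} and the Weierstrass theorem, there is a polynomial path $\gamma:[0,1]\to\R^d$ with $\gamma(0)=0$ and $\gamma(1)=y_*-y$ such that $y+\gamma$ avoids $K(s)$. As $K$ is compact, there is $\delta\in(0,1)$ with
\begin{equation}\label{tube}
\big(B_{2\delta}(y)+\gamma([0,1])\big)\times(s-2\delta,s+2\delta)\ \text{ disjoint from }K .
\end{equation}
Finitely many of the cylinders $B_\delta(y)\times(s-\delta,s+\delta)$ cover $S$. Using a partition of unity, it is enough to approximate $V=V[f,g]$ when $f$ and $g$ are supported in one of them.

Let $(x,t)\in K$ and $z\in\gamma([0,1])$. By \eqref{tube}, the cylinder $B_\delta(x-z)\times(t-\delta,t+\delta)$ does not meet the supports of $f$ and $g$. Hence $\partial V$ solves \eqref{S} there, and $|\partial V|\lesssim\|v\|_j$ by \eqref{Vbound}. By Lemma \ref{analytic}, the map $z\mapsto(\partial V)(x-z,t)$ extends holomorphically, with a bound $\lesssim\|v\|_j$, to a neighborhood of $\gamma([0,1])$ in $\C^d$. This neighborhood does not depend on $x,t,j,\alpha$ or $v$. For small $a>0$ it contains the image under $\gamma$ of the rectangle $(-a,1+a)+\ii(-a,a)$.

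Let $\varphi$ be the conformal map from the unit disc onto this rectangle with $\varphi(0)=1$ and $\varphi'(0)<0$. By symmetry, $\varphi$ is a decreasing bijection from $(-1,1)$ onto $(-a,1+a)$. So $\varphi(r)=0$ for some $r\in(0,1)$. Fix $\eta\le\min\{r,(1-r)/2\}$ so small that $\gamma(\varphi([0,\eta]))\subset B_1(y_*-y)$. Apply Lemma \ref{extra} to the components of
\[
G(\sigma)=(\partial V)\big(x-\gamma(\varphi(\sigma)),t\big),
\]
with $N=\lceil2\ell/(1-r)\rceil$. With $z_k=\gamma(\varphi(k\eta/N))$ we obtain
\[
\Big|\partial V(x,t)-\sum_kc_k(\partial V)(x-z_k,t)\Big|\lesssim\ep\|v\|_j,
\qquad\sum_k|c_k|\le\ep^{-C}.
\]
The numbers $c_k$ and the points $z_k$ do not depend on $(x,t)$, $\partial$ or $v$. Therefore
\[
(f^*,g^*)(x,t)=\sum_kc_k\,(f,g)(x-z_k,t)
\]
has the required properties.
\end{proof}

\subsection{The parasitic part}\label{step3}

Put
\[
F(t)=\int_{-\infty}^tf^*(s)\dd s,\qquad
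\Psi(t)=\int_{-\infty}^te^{(t-s)\Delta}F(s)\dd s,\qquad
H^*=E*(g^*-\nabla\cdot F).
\]
An integration by parts in time gives $\int_{-\infty}^te^{(t-s)\Delta}f^*(s)\dd s=F+\Delta\Psi$. Applying $\PP$, we find that $V[f^*,g^*]=\mcR\Psi+F+\nabla H^*$. Since $F$ vanishes for $x\notin B_2(y_*)$,
\begin{equation}\label{decomp}
V[f^*,g^*]=\mcR\Psi+\nabla H^*\quad\text{in }B_{Y-3}\times\R .
\end{equation}
In this cylinder $\Psi$ is caloric and $H^*$ is harmonic in $x$. Moreover,
\[
M_j:=\sup_{B_{Y-3}\times\R}|\partial_t^jH^*|\lesssim\ep^{-C}\|v\|_j,
\qquad
\|F\|_{L^\infty}\le C\ep^{-C}\|v\|_0 .
\]

Let $h_m(\cdot,t)$ be the Taylor polynomial of degree $m$ of $H^*(\cdot,t)$ at the origin. It is harmonic. Use \eqref{harm} with $\rho=Y/2$ at the points of $B_{R+1}$. In view of \eqref{Y}, Taylor's formula gives
\[
|\partial_t^j(H^*-h_m)|\le2^{-m}M_j\ \text{ for }|x|<R+1,
\qquad
|\partial_t^jh_m|\le(m+1)(1+|x|)^mM_j\ \text{ for all }x .
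\]
Take $m=\lceil C\ell\rceil$ with $C$ large. Set $h=\theta(t)h_m$, where $\theta\in C_c^\infty((0,T))$ equals $1$ near the time projection of $K$. By \eqref{harm} on balls of radius $1$,
\begin{equation}\label{hest}
\|\partial\nabla(H^*-h)\|_{C(K)}\lesssim\ep\|v\|_j,
\qquad
|\partial_t^jh|+|\partial_t^j\nabla h|\lesssim(e+|x|)^{C\ell}\|v\|_j .
\end{equation}

\subsection{The caloric part}\label{step4}

The idea is to expand a distant heat kernel in Gaussians with complex centers.

\begin{lemma}\label{gauss}
For every $\Lambda\ge1$ there is a real caloric field $\Psi_\Lambda$ in $\R^d\times(-1,\infty)$, linear in $F$, such that
\begin{align}
|\Psi-\Psi_\Lambda|&\le Ce^{-\Lambda}\|F\|_{L^\infty}&&\text{in }B_{R+1}\times[-\tfrac12,T],\label{g1}\\
|\Psi_\Lambda(x,t)|&\le C\exp\Big(\frac{\Lambda|x|-|x|^2/4}{1+t}\Big)\|F\|_{L^\infty}&&\text{in }\R^d\times[-\tfrac12,\infty).\label{g2}
\end{align}
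\end{lemma}

\begin{proof}
For $(\xi,\tau)\in\R^{d-1}\times\R$ set
\[
\kappa=\sqrt{1+|\xi|^2+\ii\tau},\qquad\zeta=(\ii\xi,\kappa)\in\C^d,
\]
with $\Re\kappa>0$. Then $\zeta\cdot\zeta=1+\ii\tau$ and $\Re\kappa\ge|\kappa|/\sqrt2$. In particular, $e^{-\Re\kappa}$ is integrable in $(\xi,\tau)$.

Write $Z=(Z',Z_d)$ with $Z_d<0$. The Fourier transform of $e^{-\vartheta}\Phi(Z,\vartheta)$ in $(Z',\vartheta)$ is
\[
\int_0^\infty e^{-\kappa^2\vartheta}(4\pi\vartheta)^{-1/2}e^{-Z_d^2/4\vartheta}\dd\vartheta=\frac{e^{\kappa Z_d}}{2\kappa}.
\]
Fourier inversion gives the plane wave expansion
\begin{equation}\label{weyl}
\Phi(Z,\vartheta)=\frac1{(2\pi)^d}\int\frac{e^{\zeta\cdot Z+(\zeta\cdot\zeta)\vartheta}}{2\kappa}\dd\xi\dd\tau,
\qquad Z_d<0,\ \vartheta\in\R .
\end{equation}
Next, for $t,s>-1$ put $\tilde t=1+t$ and $\tilde s=1+s$. Expanding the squares gives Appell's identity
\begin{equation}\label{appell}
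\Phi(x-y,t-s)=(\tilde t\tilde s)^{-d/2}\,e^{-\frac{|x|^2}{4\tilde t}+\frac{|y|^2}{4\tilde s}}\,
\Phi\Big(\frac x{\tilde t}-\frac y{\tilde s},\ \frac1{\tilde s}-\frac1{\tilde t}\Big).
\end{equation}

Let $(y,s)\in B_2(y_*)\times[0,T]$ and $(x,t)\in B_{R+1}\times[-\frac12,T]$. By \eqref{Y}, we have $y_d/\tilde s\ge2R+4$, while $x_d/\tilde t\le2R+2$. So we may insert \eqref{weyl} in \eqref{appell}, and obtain
\begin{equation}\label{expansion}
\Phi(x-y,t-s)=\int b_\zeta(y,s)\,\Phi_\zeta(x,t)\dd\xi\dd\tau,
\end{equation}
where
\[
\Phi_\zeta(x,t)=\tilde t^{-d/2}e^{-\frac{(x-2\zeta)\cdot(x-2\zeta)}{4\tilde t}},
\qquad
b_\zeta(y,s)=\frac{\tilde s^{-d/2}}{2(2\pi)^d\kappa}\,e^{\frac{(y-2\zeta)\cdot(y-2\zeta)}{4\tilde s}} .
\]
Each $\Phi_\zeta$ is caloric in $\R^d\times(-1,\infty)$, and
\begin{equation}\label{moduli}
|\Phi_\zeta(x,t)|=\tilde t^{-d/2}\exp\Big(\frac{x_d\Re\kappa-|x|^2/4-1}{\tilde t}\Big),
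\qquad
|b_\zeta(y,s)|\le Ce^{-(2R+4)\Re\kappa}.
\end{equation}

For $t\le T$ we have $\Psi(x,t)=\int_0^T\!\int\Phi(x-y,t-s)F(y,s)\dd y\dd s$. Define, for all $x$ and all $t>-1$,
\[
\Psi_\Lambda(x,t)=\int_0^T\!\!\int\Big(\int_{\Re\kappa\le\Lambda}b_\zeta(y,s)\Phi_\zeta(x,t)\dd\xi\dd\tau\Big)F(y,s)\dd y\dd s .
\]
The inner domain of integration is compact, so $\Psi_\Lambda$ is caloric. It is real because $(\xi,\tau)\mapsto(-\xi,-\tau)$ conjugates the integrand. The bound \eqref{g2} follows from \eqref{moduli}. In $B_{R+1}\times[-\frac12,T]$, the integrand of \eqref{expansion} is at most $Ce^{-2\Re\kappa}$. Its integral over $\{\Re\kappa>\Lambda\}$ is thus at most $Ce^{-\Lambda}$, which proves \eqref{g1}.
\end{proof}

Let $\chi\in C_c^\infty(B_{10})$ equal $1$ on $B_9$. Put $\chi_\Lambda(x)=\chi(x/\Lambda)$ and
\[
u_0=\mcR\big(\chi_\Lambda\Psi_\Lambda(\cdot,0)\big).
\]
This field is divergence free and supported in $B_{10\Lambda}$. As $\Psi_\Lambda$ is bounded and caloric for $t\ge-\frac12$,
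\[
\mcR\Psi_\Lambda(t)-e^{t\Delta}u_0=e^{t\Delta}\mcR\big((1-\chi_\Lambda)\Psi_\Lambda(\cdot,0)\big),\qquad t\ge0 .
\]
For $|x|\ge8\Lambda$ and $-\frac12\le t\le0$, the exponential in \eqref{g2} is at most $e^{-8\Lambda^2}$. By \eqref{cal}, this controls all derivatives of $\Psi_\Lambda(\cdot,0)$ for $|x|\ge9\Lambda$. Hence
\begin{equation}\label{cut}
|\partial(\mcR\Psi_\Lambda-e^{t\Delta}u_0)|\lesssim e^{-\Lambda}\|F\|_{L^\infty}\quad\text{in }\R^{d+1}_+ .
\end{equation}
Applying \eqref{cal} to \eqref{g1}, we also get $|\partial\mcR(\Psi-\Psi_\Lambda)|\lesssim e^{-\Lambda}\|F\|_{L^\infty}$ on $K$. Finally, $\Lambda|x|-|x|^2/4\le\Lambda\min\{|x|,\Lambda\}$, so \eqref{g2} and \eqref{cal} give
\[
|\mcR\Psi_\Lambda(x,t)|\le C\exp\big(2\Lambda\min\{1+|x|,\Lambda\}\big)\|F\|_{L^\infty},\qquad t\ge0 .
\]
Choose $\Lambda=C\ell$ with $C$ large. Together with \eqref{cut}, these estimates yield
\begin{equation}\label{u0est}
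\begin{split}
\|\partial(\mcR\Psi-e^{t\Delta}u_0)\|_{C(K)}&\lesssim\ep\|v\|_0,\\
|e^{t\Delta}u_0(x)|&\le\exp\big(C\ell\min\{1+|x|,\ell\}\big)\|v\|_0 .
\end{split}
\end{equation}

\subsection{End of the proof}

The pair $u=e^{t\Delta}u_0+\nabla h$, $p=-\partial_th$ is a global solution, and it is linear in $v$. Lemma \ref{push}, \eqref{decomp}, \eqref{hest} and \eqref{u0est} give \eqref{partsA} and \eqref{derA}. To obtain $\|v-u\|_{C(K)}<\ep$, replace $\ep$ by a small fixed multiple of itself. This changes $\ell\ge1$ by a bounded factor. The growth bound in \eqref{mainA} follows from \eqref{partsA}, and Theorem \ref{thmA} is proved.\qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{The local solution}

We translate in $x$, at the price of replacing $R$ by $2R$ and $r$ by $r/2$. We may then assume that $R\ge1$ and
\[
K\supset B_{2\delta}\times[t_*-2\tau,t_*+2\tau]
\]
for some $t_*,\tau>0$ and $\delta\in(0,1)$. Let $b=2R$ and $\kappa_j=2^j$, and set
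\[
\phi(x)=\Re\frac1{b-x_1-\ii x_2},\qquad
a(x_1,t)=\Re\sum_{j\ge1}\frac{e^{-b\kappa_j+(1+\ii)\kappa_jx_1+2\ii\kappa_j^2(t-t_*)}}{(1+\ii)\kappa_j}.
\]
For $|x|\le R$, the function $\phi$ is harmonic, and the series converges with all derivatives to a caloric function. Hence
\[
v=a(x_1,t)\,e_2+t\nabla\phi(x),\qquad q=-\phi(x)
\]
is a smooth solution in $B_R\times(0,T)$ with bounded velocity.

Let $(u,p)$ be as in the theorem, and suppose that $M=\sup_{B_r\times(0,T)}|u|$ is finite. The constants below do not depend on $\ep$, $r$ or $u$. We take $r_0$ large and $\ep_0$ small. It suffices to prove the two bounds
\begin{equation}\label{two}
\log M\ge c\ell\log r
\qquad\text{and}\qquad
\log M\ge c\ell\min\{r,\ell\}.
\end{equation}

\subsection{The lower bound from the pressure}

Fix $\theta\in C_c^\infty((t_*,t_*+\tau))$ with integral $1$, and put $P=\int\theta(t)p(\cdot,t)\dd t$. This function is harmonic in $B_r$, and
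\[
\nabla P=\int(\theta'u+\theta\Delta u)\dd t .
\]
Convolving with a radial mollifier, we get $|\nabla P|\le CM$ in $B_{r/2}$. The same argument for $u-v$, whose pressure is $p+\phi$, gives $|\nabla(P+\phi)|\le C\ep$ in $B_\delta$. Now $\partial_1^{m+1}\phi(0)=(m+1)!\,b^{-m-2}$. By \eqref{harm},
\[
|\partial_1^{m+1}P(0)|\ge m!\,\big(b^{-m-2}-C\ep(A/\delta)^m\big).
\]
Take $m=\lfloor c_1\ell\rfloor$, with $c_1$ so small that $(Ab/\delta)^m\le\ep^{-1/2}$. Using \eqref{harm} again, we find
\begin{equation}\label{press}
\tfrac12\,m!\,b^{-m-2}\le|\partial_1^{m+1}P(0)|\le CM(2A/r)^m\,m! .
\end{equation}
Thus $M\ge c\,(r/2Ab)^m$, which gives the first bound in \eqref{two}.

\subsection{The lower bound from the vorticity}

The function $\omega=\partial_1u_2-\partial_2u_1$ is caloric. The corresponding quantity for $v$, at $x=0$, is
\[
\psi(t)=\sum_{j\ge1}e^{-b\kappa_j}\cos\big(2\kappa_j^2(t-t_*)\big).
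\]
By Lemma \ref{analytic}, $|\omega|\le CM$ in $B_{r/2}\times[t_*-\tau,t_*+\tau]$. By the same lemma for $u-v$ and by \eqref{cal}, for $t\in[t_*,t_*+\tau]$ and $k\ge1$,
\begin{equation}\label{vort}
|\omega(0,t)-\psi(t)|\le C\ep,
\qquad
|\partial_t^k\omega(0,t)|\le CMA^k\big(4k^2/r^2+k/\tau\big)^k .
\end{equation}

Choose $J$ so that $\kappa=\kappa_J$ lies in $(\ell/4b,\ell/2b]$. Put
\[
\eta=\frac\pi{2\kappa^2},\qquad k=\big\lfloor c_2\,\kappa\min\{r,\kappa\}\big\rfloor .
\]
For a small fixed $c_2$ we have $k\eta\le\tau$ and $\eta A(4k^2/r^2+k/\tau)\le1$. Consider the finite difference
\[
D^kf=\sum_{n=0}^k(-1)^n\binom kn f(t_*+n\eta).
\]
It satisfies $|D^kf|\le2^k\sup|f|$ and $|D^kf|\le\eta^k\sup|f^{(k)}|$, with suprema over $[t_*,t_*+k\eta]$. By \eqref{vort},
\[
|D^k\psi|\le C2^k\ep+CM .
\]
On the other hand,
\[
D^k\psi=\sum_{j\ge1}e^{-b\kappa_j}\Re\big(1-e^{\ii\pi4^{j-J}}\big)^k .
\]
The terms with $j>J$ vanish. The term $j=J$ equals $2^ke^{-b\kappa}\ge2^k\sqrt\ep$. For $j<J$ we have $|1-e^{\ii\pi4^{j-J}}|\le\pi/4$, so these terms contribute at most $1$ in absolute value. Therefore
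\[
CM+1\ge2^k(\sqrt\ep-C\ep)\ge2^{k-1}e^{-\ell/2}.
\]
Since $k\ge c\ell\min\{r,\ell\}-1$ and $\min\{r,\ell\}$ is large, the second bound in \eqref{two} follows. This proves Theorem \ref{thmB}.\qed

\medskip
Suppose now that $u=e^{t\Delta}u_0+\nabla h$ and $p=-\partial_th$ as in Theorem \ref{thmA}. The left inequality in \eqref{press} forces $\deg h>m$. Also $|\omega|\le C\|u_0\|_{L^\infty}$ for $t\ge t_*-\tau$, so the last argument applies with $\|u_0\|_{L^\infty}$ in place of $M$ and with $r=\ell$. This justifies Remark \ref{remBC}\,(ii).

\section{Proof of Theorem \ref{thmC}}\label{secC}

\subsection{A flux estimate}

Suppose that $\R^d\setminus K(t_0)$ is disconnected. Since $d\ge2$, it has a bounded component $G\subset B_R$, and $\partial G\subset K(t_0)$. Fix $x_0\in G$ and set
\[
v=\theta(t)\nabla E(x-x_0),\qquad q=-\theta'(t)E(x-x_0).
\]
Here $\theta$ is smooth, $\theta(t_0)=1$, and $\{x_0\}\times\supp\theta$ does not meet $K$. This is a smooth parasitic solution near $K$.

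Let $r_0$ be as in \eqref{taylor}, let $(u,p)$ be as in the theorem, and let $M=\sup|u|$ be finite. By \eqref{taylor}, there is a divergence-free polynomial field $P$ of degree at most
\begin{equation}\label{deg}
m\le1+\log_2(1+CM/\ep)
\end{equation}
with $|u(\cdot,t_0)-P|\le\ep$ on $\overline{B_R}$. Then $Z=P-\nabla E(\cdot-x_0)$ satisfies $|Z|\le2\ep$ on $\partial G$. As $\partial G$ may be very rough, we compute the flux of $Z$ through the level sets of $|Z|$ instead.

Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,5\ep^2]$ and $\beta=1$ on $[9\ep^2,\infty)$. The function $\psi=1_G\,\beta(|Z|^2)$ belongs to $C_c^\infty(G)$ and equals $1$ near $x_0$. Since $\nabla\cdot Z=-\delta_{x_0}$,
\begin{equation}\label{flux}
1=\int Z\cdot\nabla\psi\dd x\le3\ep\sum_{i=1}^d\int|\partial_i\psi|\dd x .
\end{equation}

Write $\varrho=|x-x_0|$. The equation $|Z|^2=s$ implies
\[
\big(\sigma_d^2\varrho^{2d}(|P|^2-s)+\varrho^2\big)^2-4\sigma_d^2\varrho^{2d}\big(P\cdot(x-x_0)\big)^2=0 .
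\]
The left-hand side is a polynomial in $x$ of degree at most $4m+4d$. At each $x\ne x_0$ it is a polynomial of degree exactly two in $s$. So on a line avoiding $x_0$ it vanishes identically for at most two values of $s$. For every other $s$, the equation $|Z|^2=s$ has at most $4m+4d$ solutions on that line. By the one-dimensional area formula, on each such line parallel to $e_i$,
\[
\int|\partial_i\psi|\dd x_i\le\int\beta'(s)\,\#\{|Z|^2=s\}\dd s\le4m+4d .
\]
Integrating in the other variables, we deduce from \eqref{flux} that $1\le C\ep(m+d)$. With \eqref{deg}, this gives $M\ge e^{c/\ep}$ for small $\ep$.\qed

\subsection{Discussion of the qualitative problem}\label{discC}

Approximation may be possible although \eqref{H} fails. Let $G$ be a bounded domain of infinite perimeter, with $\R^d\setminus\overline G$ connected and $\partial G$ of measure zero. An example is the Koch snowflake domain, multiplied by a cube if $d\ge3$. Then \emph{every} continuous vector field on $K=\partial G\times\{1\}$ is a uniform limit of velocities of global solutions.

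Indeed, a divergence-free polynomial field $P$ is the value at $t=1$ of the global solution $(e^{(t-1)\Delta}P,0)$, where the exponential series is finite. Let $\mu$ be a vector measure on $\partial G$ which annihilates all such $P$. Testing with $(\partial_jQ)e_i-(\partial_iQ)e_j$ for polynomials $Q$ shows that $\partial_j\mu_i=\partial_i\mu_j$. Hence $\mu=\nabla\pi$ with $\pi\in BV_{\rm loc}$. The function $\pi$ is constant on both components of $\R^d\setminus\partial G$, so $\mu$ is a multiple of $\nabla1_G$. Since the perimeter is infinite, $\mu=0$, and the Hahn--Banach theorem gives the claim.

\section{Proof of Theorem \ref{thmD}}\label{secD}

We first approximate $v$, up to a heat flow, by a solution in a fixed neighborhood of $\overline D\times[0,T]$. Then we apply Theorem \ref{thmA}. The constants depend only on $D$, $T$ and $\sfp$.

\subsection{Decomposition near the boundary}

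Let $\tilde v\in C([0,T];W^{1,\sfp}(\R^d)^d)$ be the image of $v$ under a bounded linear extension operator, with support in a fixed ball. Let $\tilde q$ be the extension of $q$ by zero. Denote by $\bar t$ the point of $[0,T]$ nearest to $t$, and fix $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$. The distributions
\[
\mcF=\partial_t\big[\tilde v(\bar t\,)\big]+1_{(0,T)}(\nabla\tilde q-\Delta\tilde v),
\qquad
g=\theta(t)\,\nabla\cdot\tilde v(\bar t\,)
\]
have compact support in $\R^{d+1}$. They vanish in $D\times\R$, because $\nabla\cdot v=0$ and $v(t)-v(0)=\int_0^t(\Delta v-\nabla q)\dd s$ in $D$.

Since $D$ is Lipschitz, there are finitely many $\phi_i\in C_c^\infty(\R^d)$ with sum $1$ near the closure of that ball, unit vectors $n_i$, and $c_0,z_0\in(0,1)$ such that the sets $S_i=\supp\phi_i\setminus D$ satisfy
\begin{equation}\label{cone}
\dist(S_i+zn_i,\overline D)\ge c_0z,\qquad0<z<z_0 .
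\end{equation}
If $\phi_i$ is supported in a boundary chart, $n_i$ is the outward vertical direction of that chart. For the other functions any direction will do.

Put $f_i=2\nabla\phi_i\cdot\nabla\tilde v+\tilde v\Delta\phi_i-\tilde q\nabla\phi_i$. For $0\le t\le T$, define
\[
W_i(t)=\PP(\phi_i\tilde v(t))-e^{t\Delta}\PP(\phi_i\tilde v(0))+\int_0^te^{(t-s)\Delta}\PP f_i(s)\dd s .
\]
Set $W_i(t)=0$ for $t\le0$ and $W_i(t)=e^{(t-T)\Delta}W_i(T)$ for $t\ge T$. Finally, let
\[
V_i=W_i+\nabla E*(\phi_ig).
\]
These fields have three properties.

\begin{enumerate}[(a)]
\item Since $\sum f_i=0$, we have $\sum V_i(t)=\tilde v(t)-e^{t\Delta}\PP\tilde v(0)$ for $0\le t\le T$.

\item For each ball $B$, the map $t\mapsto V_i(t)\in W^{1,\sfp}(B)^d$ is continuous and bounded by $C_B$ on $\R$. This follows from the boundedness of $\PP$ and $\nabla^2E*{}$ on $L^\sfp$, from $\|\nabla e^{t\Delta}\|_{L^\sfp\to L^\sfp}\le Ct^{-1/2}$, and from the local integrability of $\nabla E$.

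\item The Leibniz rule gives $(\partial_t-\Delta)W_i=\PP(\phi_i\mcF)$ in $\R^{d+1}$. No Dirac mass appears at $t=0$ or $t=T$, since $W_i-\PP(\phi_i\tilde v(\bar t\,))$ is locally absolutely continuous in time with values in $W^{-1,\sfp}$. Hence a space-time mollification of $V_i$ is the potential $V[\cdot,\cdot]$ of the mollification of $(\phi_i\mcF,\phi_ig)$. The latter pair is supported in $S_i\times\R$.
\end{enumerate}

\subsection{Extension across the boundary and end of the proof}

Let $\delta>0$ be small, and fix a ball $B$ containing the $2$-neighborhood of $\overline D$. Let $U_i$ be obtained by mollifying $V_i$ at the scale $c_0\delta/2$ in space and at a very small scale in time. We choose the time scale so that the time mollification changes $V_i(t)$ by at most $\delta$ in $W^{1,\sfp}(B)$ for $0\le t\le T$. This scale depends on $v$, but it enters no estimate. By (b) and (c), $U_i$ is the velocity of a smooth solution of \eqref{S} where $\dist(x,S_i)>c_0\delta/2$, and
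\begin{equation}\label{Ui}
\sup_{B\times\R}|U_i|\le C\delta^{-d},
\qquad
\sup_{0\le t\le T}\|U_i(\cdot-2\delta n_i,t)-V_i(t)\|_{L^\sfp(D)}\le C\delta .
\end{equation}

Fix $x\in\overline D$ and $t\in\R$. For $\delta\le z<z_0$, by \eqref{cone}, $U_i$ solves \eqref{S} in $B_{c_0z/2}(x-zn_i)\times\R$. Apply Lemma \ref{analytic} with $\rho=c_0z/2$ and $\tau=\rho^2$. The function $z\mapsto U_i(x-zn_i,t)$ then extends holomorphically, with the bound $C\delta^{-d}$, to the union of the discs of center $z\in[\delta,z_0)$ and radius $c_1z$, for a fixed $c_1>0$. For a small fixed $\beta\in(0,1)$, this union contains the image of the unit disc under
\[
\varphi(\sigma)=\delta+\tfrac14z_0(1-\sigma)^\beta .
\]
We have $\varphi(r)=2\delta$ for $1-r=(4\delta/z_0)^{1/\beta}$. Apply Lemma \ref{extra} with
\[
\eta=\frac{1-r}2,\qquad N=\Big\lceil C\delta^{-1/\beta}\log\frac1\delta\Big\rceil,
\]
where $C$ is large. This gives points $z_k=\varphi(k\eta/N)\in[z_0/8,z_0/2]$ and coefficients with $\sum|c_k|\le\exp(C\delta^{-2/\beta})$ such that
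\begin{equation}\label{bdext}
\Big|U_i(x-2\delta n_i,t)-\sum_kc_kU_i(x-z_kn_i,t)\Big|\le\delta\quad\text{on }\overline D\times\R .
\end{equation}

Let $D'$ be the $(c_0z_0/16)$-neighborhood of $\overline D$. By \eqref{cone} and \eqref{Ui}, the field
\[
v^*(x,t)=\sum_{i,k}c_kU_i(x-z_kn_i,t)
\]
is the velocity of a smooth solution in $D'\times\R$, and $|v^*|\le M:=\exp(C\delta^{-2/\beta})$ there. Apply Theorem \ref{thmA} to $v^*/M$ with the error $\delta/M$. We take $K=\overline D\times[0,T]$ and $\mcO=D'\times(-1,T+1)$, and move the origin of time to $-2$. Since $\mcG_\ep(r)\le2\ell^2\log(e+r)$, we obtain a solution in $\R^d\times(-2,\infty)$ whose velocity $u^*$ satisfies
\[
\|v^*-u^*\|_{C(K)}<\delta,\qquad|u^*(x,t)|\le(e+|x|)^{C\delta^{-4/\beta}} .
\]

Finally, set $u=u^*+e^{(t+\delta^2)\Delta}\PP\tilde v(0)$. The last term is bounded by $C\delta^{-d}$ for $t\ge0$, and it differs from $e^{t\Delta}\PP\tilde v(0)$ by at most $C\delta$ in $L^\sfp$. By (a), \eqref{Ui} and \eqref{bdext},
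\[
\|v(t)-u(t)\|_{L^\sfp(D)}\le C\delta,\qquad0\le t\le T .
\]
Choosing $\delta$ as a small multiple of $\ep$ proves the first assertion with $\nu=4/\beta$. If $\sfp>d$, Morrey's inequality shows that the errors measured above in $L^\sfp$ are at most $C\delta^{1-d/\sfp}$ in the uniform norm. The other errors were already uniform, so the second assertion follows with a larger $\nu$.\qed

\subsection{Discussion of the exponential cost}\label{discD}

Let $y\in\overline D$ maximize the first coordinate, and consider the steady solution
\[
v=\nabla\Re\big(y_1-x_1+\ii(y_2-x_2)\big)^{5/2},\qquad q=0 .
\]
Then $v$ and $\nabla v$ are bounded in $D$, but $\nabla^2v$ is not. Let $D\subset B_R$, let $r_0$ be as in \eqref{taylor}, and let $0<\nu_0<1/(2d+4)$. We claim that approximations as in Theorem \ref{thmD} cannot satisfy $\sup_{B_{r_0}\times(0,T)}|u|\le\exp(\ep^{-\nu_0})$ for all small $\ep$.

Otherwise, \eqref{taylor} with $\ep=2^{-j}$ gives polynomial fields $P_j$ of degree at most $C2^{\nu_0j}$ with $\|v-P_j\|_{L^\sfp(D)}\le C2^{-j}$. Every point of $D$ lies in a parallelepiped contained in $\overline D$ and congruent to a fixed one. The Markov and Nikolskii inequalities on parallelepipeds therefore give
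\[
\|\nabla^2P\|_{L^\infty(D)}\le Cm^{2d+4}\|P\|_{L^\sfp(D)}
\]
for polynomials of degree at most $m$, with $m\ge1$. Hence $\sum_j\nabla^2(P_{j+1}-P_j)$ converges uniformly in $D$. This makes $\nabla^2v$ bounded, which is a contradiction.

\end{document}
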